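# Optimal Factorization of the Grand Canonical Ensemble in Non-extensive Quantum Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-deformed Bose-Einstein and Fermi-Dirac distributions in common use rest on factorizations of the grand partition function that are not exact. We replace them by a product of non-negative $D\times D$ matrices, one for each level, which reproduces the Tsallis state of any finite ideal quantum gas within a prescribed trace distance $\varepsilon$. For $0<q<1$ it suffices to take $D\sim\varepsilon^{-(1-q)}$, up to logarithms and a power of the system size, and no smaller exponent is possible. For $q>1$ the optimal growth is $\ln^2(1/\varepsilon)$. This gives both $q$-distributions with a guaranteed error. Their digits can be computed in polynomial time for $q>1$, whereas the same task is #P-hard for every rational $0<q<1$. The results are applied to the generalized Planck law.

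## I. Introduction

Non-extensive statistical mechanics starts from the Tsallis entropy [1],

$$S_q=\frac{\sum_ip_i^q-1}{1-q},\tag{1}$$

whose stationary distributions are built from the function $e_q^x=[1+(1-q)x]_+^{1/(1-q)}$, with inverse $\ln_q$. For $q\ne1$ this function does not turn sums into products. The levels of an ideal gas are therefore correlated, and the textbook derivation of the quantum distributions fails.

Three closed forms have been proposed for the generalized Bose-Einstein and Fermi-Dirac distributions (q-BED and q-FDD):

$$\bar n_l=\frac1{e_{2-q}^{x_l}\pm1},\qquad \bar n_l=\frac1{(e_{2-q}^{x_l})^q\pm1},\qquad \bar n_l=\Big(\frac1{e_{2-q}^{x_l}\pm1}\Big)^q.\tag{2}$$

Here $x_l$ is the reduced energy of level $l$, and upper signs refer to fermions throughout. The first form is due to Büyükkılıç, Demirhan and Güleç [2] and the second to Beck [3]. Shen, Zhang and Wang [4] obtained the third by writing the grand partition function as a $q$-product of single-level sums. Recent work refines the single-level sums but keeps the $q$-product [5]. None of these forms comes with an error bound.

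Exact expressions are known as integrals over the Boltzmann-Gibbs (BG) partition function [6,7] and as series [8]. Hasegawa [7] evaluated the integrals for $q>1$, but reported that he could not reach sufficient accuracy for $q<1$. Matrix products have been used variationally for the related 2-Rényi ensemble [9]. To our knowledge, it has not been determined how well the Tsallis ensemble can be factorized, or what an accurate q-BED or q-FDD must cost.

In this work we answer both questions for ideal gases. We construct a factorization with error $\varepsilon$ for every spectrum and every $q>0$, and prove that its growth with $1/\varepsilon$ is optimal. For $q<1$ the optimal exponent is exactly $1-q$.

Two tools are borrowed: the approximation of powers by exponential sums [10], and the rounding methods for counting knapsack solutions [11–13]. The latter treat a sharp energy cutoff with tables of size proportional to $1/\varepsilon$. We reach the smaller exponent by controlling the number and the weight of the wrongly treated states at the same time.

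Section II defines the ensemble and its factorizations. Section III derives the q-BED and q-FDD, and Section IV proves optimality. Section V treats the Planck law, and Section VI gives a summary.

## II. Grand canonical ensemble in non-extensive statistics

### A. $q$-Probability Distribution

Consider $M$ levels with energies $E_l$, degenerate levels being listed separately. As in [4], the state $n=(n_1,\dots,n_M)$ has probability

$$p(n)=\frac1{\Xi_q}\,e_q^{-\sum_lx_ln_l},\qquad x_l=\alpha'+\beta'E_l,\tag{3}$$

and averages are taken with the escort probability $p^q/C_q$, where $C_q=\sum p^q$. The Lagrange multipliers are $\alpha=C_q\alpha'$ and $\beta=C_q\beta'$. We take $\alpha'$ and $\beta'$ as the given parameters and compute $C_q$ afterwards [14], so no assumption about $C_q$ is needed.

For bosons we require $x_l>0$. For fermion levels with $x_l<0$ we exchange particles and holes. Put

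$$b_0=1-(1-q)\sum_{x_l<0}x_l,\qquad y_l=\frac{|1-q|\,|x_l|}{b_0},\qquad s=\frac q{|1-q|},$$

where $b_0>0$ is needed for Eq. (3) to be defined. With $Y=\sum_ly_ln_l$, the escort probability is $w(n)/W$, where

$$w(n)=\begin{cases}(1-Y)_+^s,&q<1,\\(1+Y)^{-s},&q>1,\end{cases}\qquad W=\sum_nw(n)\ge1.\tag{4}$$

The exact distribution is $\bar n_l=\sum_nn_lw(n)/W$. For bosons with $q>1$, $\Xi_q$ is finite only if $M<s-1=1/(q-1)$, which we then assume.

Below, $0<\varepsilon\le1/2$. Unless stated otherwise, the positive constants $C$, $c$ and those in $O(\cdot)$ depend only on $q$.

### B. Factorization

The derivation in [4] interchanges the sum over states with the $q$-product, which gives $\ln_q\Xi_q=\sum_l\ln_qZ_q(l)$. But the $q$-product is not distributive. Two fermion levels with $x_1=x_2=0$ have $Z_q(l)=2$ and $\Xi_q=4$, whereas

$$\ln_q4=2\ln_q2+(1-q)(\ln_q2)^2 .$$

A distributive product is a bilinear one, and on a $D$-dimensional space it acts by matrices. We therefore call

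$$\tilde w(n)=u^TA_1(n_1)\cdots A_M(n_M)\,v\tag{5}$$

a *factorization of size $D$ and accuracy $\varepsilon$* if the matrices are at most $D\times D$ and

$$\sum_n|w(n)-\tilde w(n)|\le\varepsilon W.\tag{6}$$

The left side is the trace norm of the error. The vectors and matrices may be complex and may depend on the whole spectrum. Sums of $D$ product states are the diagonal case, and BG statistics has $D=1$.

The sums over states can now be done level by level. With $\mathsf Z_l=\sum_{n_l}A_l(n_l)$ and $\mathsf N_l=\sum_{n_l}n_lA_l(n_l)$, the occupation numbers of $\tilde w$ are

$$\tilde n_l=\frac{u^T\mathsf Z_1\cdots\mathsf Z_{l-1}\,\mathsf N_l\,\mathsf Z_{l+1}\cdots\mathsf Z_M\,v}{u^T\mathsf Z_1\cdots\mathsf Z_M\,v}.\tag{7}$$

Our constructions satisfy $0\le\tilde w\le w$. The normalized distributions then differ by at most $\varepsilon$ in total variation, so $|\tilde n_l-\bar n_l|\le\varepsilon$ for fermions.

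### C. Exponential Sums

We need a one-sided form of a known approximation [10]. Constants in this subsection depend on $\sigma$.

Let $\sigma>0$, $\Lambda\ge1$ and $0<\delta<1$. Put $\delta'=\delta/4$, $\Delta=6/\ln(1+2^{\sigma+1}/\delta')$ and $t_j=e^{j\Delta}$. For $y>0$, Poisson summation gives

$$\Sigma(y):=\frac\Delta{\Gamma(\sigma)}\sum_{j\in\mathbb Z}t_j^\sigma e^{-t_jy}=y^{-\sigma}\sum_{k\in\mathbb Z}\frac{\Gamma(\sigma+2\pi ik/\Delta)}{\Gamma(\sigma)}\,y^{-2\pi ik/\Delta}.$$

Rotating the contour of Euler's integral by $\pi/3$ shows that $|\Gamma(\sigma+i\omega)|\le2^\sigma e^{-\pi|\omega|/3}\Gamma(\sigma)$. Since $2\pi^2/3>6$, it follows that $|y^\sigma\Sigma(y)-1|\le\delta'$.

Now let $1\le y\le\Lambda$. The terms with $t_j>t_+:=2\ln(2^{\sigma+1}/\delta')$ sum to at most $e^{-t_+/2}\Sigma(y/2)\le\delta'y^{-\sigma}$. Those with $t_j<t_-$ sum to at most $Ct_-^\sigma$, which is at most $\delta'y^{-\sigma}$ for $t_-=(\delta'/C)^{1/\sigma}/\Lambda$.

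Dropping both tails and dividing by $1+\delta'$ leaves a function $g(y)=\sum_{j=1}^Jc_je^{-t_jy}$, with $0<c_j\propto t_j^\sigma$, such that

$$g(y)\le y^{-\sigma}\quad(y>0),\qquad g(y)\ge(1-\delta)y^{-\sigma}\quad(1\le y\le\Lambda),\tag{8}$$

$$J\le C\ln(2/\delta)\ln(2\Lambda/\delta).\tag{9}$$

## III. q-BED and q-FDD

### A. The Case $q>1$

Take $\sigma=s$, $\delta=\varepsilon/2$ and $\tilde w=g(1+Y)$. This is a positive sum of $J$ BG weights. By Eq. (8), accuracy $\varepsilon$ follows if the states with $1+Y>\Lambda$ have total weight at most $\delta W$. For fermions, $\Lambda=(2^M/\delta)^{1/s}$ suffices.

For bosons, the map $n_l\mapsto\lfloor n_l/2\rfloor$ is $2^M$-to-one and at least halves $Y$. Also $\#\{Y\le1\}\le2^sW$. Hence $\#\{Y\le2^k\}\le2^{kM+s}W$, and

$$\sum_{n:\,Y>2^{k_0}}Y^{1-s}\le2^{M+s}W\sum_{k\ge k_0}2^{-k(s-1-M)}\le\delta W\tag{10}$$

for some $k_0=O(\ln(1/\delta))$. This is uniform because only finitely many integers $M$ satisfy $M<s-1$. We take $\Lambda=1+2^{k_0}$. Eq. (10) bounds the tail of $w$ by $\delta W$, and that of $n_lw$ by $\delta W/y_l$. We have obtained the following.

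**Result 1.** *For $q>1$, every gas has a factorization of accuracy $\varepsilon$ and size*

$$D\le C\ln(1/\varepsilon)\,[M+\ln(1/\varepsilon)].\tag{11}$$

*Its occupation numbers are*

$$\tilde n_l=\sum_{j=1}^D\frac{\pi_j}{e^{t_jy_l}\pm1},\qquad \pi_j\propto t_j^se^{-t_j}\prod_{k=1}^M(1\pm e^{-t_jy_k})^{\pm1},\qquad\sum_j\pi_j=1.\tag{12}$$

*The error is at most $\varepsilon$ for fermions and $\varepsilon(2\bar n_l+1/y_l)$ for bosons.*

Eq. (12) is a quadrature of the integral in [6,7]. The additions here are the bound that is uniform in the spectrum and, in Section IV, its optimality.

### B. The Case $q<1$

The cutoff in Eq. (4) rules out an exact positive mixture of BG weights, and a different construction is needed.

We first treat both statistics at once by passing to binary digits. A fermion level with $y_l<1$ is one digit, of energy $y_l$. A boson level gives one digit of energy $2^iy_l$ for each $i\ge0$ with $2^iy_l<1$, by the binary expansion of $n_l$. States that need any other digit have $w=0$.

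Let the digits be $b_1,\dots,b_m$, listed level by level, with energies $z_k\in[0,1)$, so that $Y=\sum_kz_kb_k$. Then

$$m\le M\quad\text{(fermions)},\qquad m=\sum_{y_l<1}\lceil\log_2(1/y_l)\rceil\quad\text{(bosons)}.\tag{13}$$

The case $m=0$ is trivial, so let $m\ge1$.

**1. Counting the allowed states.** Let $\mathcal N$ be the number of digit strings with $Y\le1$. Following an idea of Dyer [11], erase the occupied digit of largest energy, leaving the empty string fixed. The image has $Y\le1-1/m$, so its weight is at least $m^{-s}$. Each image has at most $m+1$ preimages. Therefore

$$\mathcal N\le2m^{s+1}W.\tag{14}$$

**2. Rounding the energy.** Put

$$K=\big\lceil m^2(6m/\varepsilon)^{1-q}\big\rceil,\qquad\eta=m/K\le1 .$$

We will choose finite sets $G_k\subset[0,1]$, each containing the grid $\{0,1/K,\dots,1\}$. For $0\le\zeta\le1$, let $\rho_k(\zeta)$ be the least point of $G_k$ that is $\ge\zeta$. A string is read by the rule

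$$\zeta_0=0,\qquad\zeta_k=\rho_k(\zeta_{k-1}+z_kb_k),\tag{15}$$

and is *rejected* as soon as an argument exceeds $1$. Otherwise it is *accepted*, and then $Y\le1$.

The sets are chosen backwards, as in [12]. Let $R_m(\zeta)=1$ for $\zeta\le1$ and $R_m(\zeta)=0$ otherwise. Define integer thresholds by $\tau_0=1$ and $\tau_{i+1}=\lceil(1+\eta)\tau_i\rceil$. Given $R_k$, let $G_k$ consist of the grid and the points

$$\max\{\zeta:R_k(\zeta)\ge\tau_i\},\qquad\tau_i\le R_k(0).$$

Put $Q_k=R_k\circ\rho_k$ on $[0,1]$ and $Q_k=0$ beyond $1$, and set

$$R_{k-1}(\zeta)=Q_k(\zeta)+Q_k(\zeta+z_k).$$

By induction, $R_k$ is a non-increasing, left-continuous, integer step function, so the maxima exist. It lies between $1$ and $2^m$ on $[0,1]$ and vanishes beyond. The number of accepted strings is $R_0(0)$. Since $\tau_i\ge(1+\eta)^i\ge2^{\eta i}$, at most $K+1$ thresholds occur, and

$$|G_k|\le2K+2.\tag{16}$$

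Suppose $\tau_i\le R_k(\zeta)<\tau_{i+1}$. Rounding does not pass the point attached to $\tau_i$, so $Q_k(\zeta)\ge\tau_i$. As $R_k$ is an integer, $R_k(\zeta)<(1+\eta)\tau_i$. Hence $Q_k\ge R_k/(1+\eta)$ everywhere. Iterating,

$$R_0(0)\ge(1+\eta)^{-m}\mathcal N\ge(1-m\eta)\mathcal N .$$

Thus at most $m\eta\mathcal N$ strings with $Y\le1$ are rejected.

These strings are also light. Each rounding adds at most $1/K$, so a rejected string has $Y>1-m/K$. Multiplying the bounds on number and weight, and using Eq. (14),

$$\sum_{\text{rejected}}w\le m\eta\,\mathcal N\Big(\frac mK\Big)^s\le\frac{2m^{2s+3}}{K^{s+1}}\,W\le\frac\varepsilon3W.\tag{17}$$

The last step uses $s+1=1/(1-q)$. This is the origin of the exponent $1-q$.

**3. Restoring the weight.** Put

$$r=\lfloor s\rfloor+2,\qquad\sigma=r-s,\qquad\theta=\frac1m\Big(\frac\varepsilon{6m}\Big)^{1/s}.$$

Take $g$ from Eq. (8) with $\Lambda=1/\theta$ and $\delta=\varepsilon/3$, and let $\phi(\xi)=\xi^r\theta^{-\sigma}g(\xi/\theta)$. Then $0\le\phi(\xi)\le\xi^s$ for $\xi\ge0$, and $\phi(\xi)\ge(1-\varepsilon/3)\xi^s$ on $[\theta,1]$.

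Define $\tilde w=\phi(1-Y)$ on accepted strings and $\tilde w=0$ otherwise. Accepted strings with $1-Y<\theta$ have total weight at most $\theta^s\mathcal N\le\varepsilon W/3$. The other accepted strings lose at most $\varepsilon W/3$ in all. Together with Eq. (17), this proves Eq. (6).

**4. The matrices.** On an accepted string,

$$1-Y=d_1+\dots+d_m+(1-\zeta_m),\qquad d_k=\zeta_k-\zeta_{k-1}-z_kb_k\ge0 .$$

Index the components after step $k$ by $(\zeta,i,j)$, with $\zeta\in G_k$, $0\le i\le r$ and $1\le j\le J$, where $G_0=\{0\}$. The only non-zero entries of the matrix of digit $k$ are

$$B_k(b)_{(\zeta,i,j),(\zeta',i',j)}=\binom{i'}{i}d^{\,i'-i}e^{-t_jd/\theta},\qquad i\le i',\tag{18}$$

where $\zeta+z_kb\le1$, $\zeta'=\rho_k(\zeta+z_kb)$ and $d=\zeta'-\zeta-z_kb$. The boundary vectors are

$$u_{(0,i,j)}=\delta_{i0},\qquad v_{(\zeta,i,j)}=\theta^{-\sigma}c_j\binom ri(1-\zeta)^{r-i}e^{-t_j(1-\zeta)/\theta}.\tag{19}$$

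By the binomial theorem, the vector $u^TB_1(b_1)\cdots B_k(b_k)$ has entries $\xi^ie^{-t_j\xi/\theta}$ at $\zeta=\zeta_k$, with $\xi=d_1+\dots+d_k$. Its other entries vanish, and the whole vector vanishes after a rejection. Multiplication by $v$ at the end therefore gives $\tilde w$.

Finally, let $A_l(n_l)$ be the product of the $B_k(b_k)$ over the digits of level $l$. It is zero if $n_l$ needs an omitted digit, and an empty product is the identity. The size is at most $(2K+2)(r+1)J$, so Eq. (9) gives the main result.

**Result 2.** *For $0<q<1$, every ideal Bose or Fermi gas, with its levels in any order, has a non-negative factorization of accuracy $\varepsilon$ and size*

$$D\le C\,m^{3-q}\,\varepsilon^{-(1-q)}\ln^2(m/\varepsilon).\tag{20}$$

*The q-FDD and q-BED given by Eq. (7) have errors at most $\varepsilon$ and $\varepsilon/y_l$, respectively.*

The bosonic bound holds because $n_l\le1/y_l$ wherever $w>0$.

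### C. Evaluation

Let $q$ be a fixed rational number, and let the $x_l$ be rational with total length $L$ bits.

For $q>1$, the inequality $1+Y+y_l\le(1+Y)(1+y_l)$ shows that particle and hole numbers are at least $\frac12(1+y_l)^{-s}$. Replacing $\varepsilon$ by $\varepsilon2^{-O(L)}$ in Result 1 thus gives relative error $\varepsilon$, at polynomial cost.

For $q<1$, $m$ is polynomial in $L$. Each point of $G_k$ is a grid point minus a sum of digit energies, so the sets can be built exactly by merging sorted lists. Each $B_k(b)$ has at most $r+1$ non-zero entries per row. All entries are non-negative, so there is no cancellation, and $O(\ln(m/\varepsilon))$ significant bits suffice. This computes $W$ to relative error $\varepsilon$.

The probability that digit $k$ equals $b$ is $(1-z_kb)^sW'/W$. Here $W'$ is a sum of the same type over the other digits, with their energies divided by $1-z_kb$. Particle and hole numbers are positive combinations of these probabilities, so they too are obtained with relative error $O(\varepsilon)$.

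Lastly, $C_q=W/(\sum_nw^{1/q})^q$. The weight $w^{1/q}$ has the form (4), with $s$ replaced by $s+1$ for $q<1$ and by $s-1$ for $q>1$. The same constructions apply to it, with Eq. (10) bounding the bosonic tail.

**Result 3.** *All $\bar n_l$ and $C_q$ can be computed deterministically to relative error $\varepsilon$ in time*

$$\mathrm{poly}\big(L,\ln(1/\varepsilon)\big)\times\begin{cases}\varepsilon^{-(1-q)},&q<1,\\1,&q>1.\end{cases}\tag{21}$$

## IV. Optimality

### A. Size of the Factorization

Let $N=2^p$ and $y>0$. Consider either two boson levels of energy $y$, or two consecutive groups of $p$ fermion levels, each with energies $y,2y,\dots,2^{p-1}y$. In both cases the two halves take every pair of energies $(iy,jy)$ with $0\le i,j<N$ exactly once.

Cutting Eq. (5) in the middle shows that $\tilde w$, as a matrix in $i$ and $j$, has rank at most $D$. We write $\|\cdot\|_1$ for the sum of the moduli of the entries.

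**1. The case $q<1$.** Take $y=1/N$, so that $m=2p$ and $W\le N^2$. Multiplying $w$ by $N^s$ and reversing the columns gives

$$H=\sum_{k=0}^{N-1}(k+1)^sS^k,$$

where $S$ is the $N\times N$ upper shift matrix. A factorization provides $\tilde H$ of rank at most $D$ with $\|H-\tilde H\|_1\le\varepsilon N^{s+2}$.

Put $\Phi=(1-S)^rH$ and $\tilde\Phi=(1-S)^r\tilde H$, with $r=\lfloor s\rfloor+2$ as before. Then $\Phi=\sum_k\gamma_kS^k$, where $\gamma_k$ is the $r$-th backward difference of $(k+1)_+^s$. In particular, $\gamma_0=1$ and $\gamma_k=O(k^{s-r})$.

Since $r-s>1$, the number $\kappa=\sum_{k=0}^\infty|\gamma_k|$ is finite. It is independent of $N$ and bounds the operator norm of $\Phi$.

Let $\Pi$ be the orthogonal projector onto the kernel of $\tilde\Phi$. Its entries have modulus at most $1$, and $1-\Pi$ has rank at most $D$. Because $\operatorname{tr}\Phi=N$,

$$N-\kappa D\le|\operatorname{tr}\Phi\Pi|=|\operatorname{tr}(\Phi-\tilde\Phi)\Pi|\le\|\Phi-\tilde\Phi\|_1\le2^r\varepsilon N^{s+2}.\tag{22}$$

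Choose the largest $N=2^p$ with $2^r\varepsilon N^{s+1}\le1/2$. Then $D\ge N/(2\kappa)\ge c\,\varepsilon^{-(1-q)}$.

**2. The case $q>1$.** Take $y=1$ and an even $p\ge4$. For bosons we need $q<3/2$, so that two levels are allowed. Now $H_{ij}=(a_i+a_j)^{-s}$ with $a_i=i+1/2$. In both statistics $W\le N^2$, so $\|H-\tilde H\|_1\le\varepsilon4^p$.

Select the $p^2/2$ indices

$$2^k+l\lfloor2^k/p\rfloor,\qquad p/2\le k<p,\quad0\le l<p .$$

Neighbouring indices from block $k$ onward differ by at least $2^{k-1}/p$. The corresponding numbers $\ln a_i$ are therefore separated by at least $1/(5p)$.

For a unit vector $f$ supported on these indices, the Mellin-Barnes formula gives

$$f^\dagger Hf=\frac1{2\pi\Gamma(s)}\int_{-\infty}^\infty\big|\Gamma(s/2+i\omega)\big|^2\,\Big|\sum_jf_ja_j^{-s/2}e^{i\omega\ln a_j}\Big|^2d\omega .$$

Stirling's formula gives $|\Gamma(s/2+i\omega)|^2\ge c\,e^{-\pi|\omega|}$, as $s>1$. The Montgomery-Vaughan inequality [15] states that, for real $\lambda_j$ separated by at least $\delta$,

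$$\int_{-\Omega}^{\Omega}\Big|\sum_jh_je^{i\omega\lambda_j}\Big|^2d\omega\ge\Big(2\Omega-\frac{2\pi}\delta\Big)\sum_j|h_j|^2 .$$

With $\delta=1/(5p)$, $\Omega=10\pi p$ and $a_j\le2^p$, we obtain $f^\dagger Hf\ge e^{-Cp}$.

If $D<p^2/2$, some such $f$ satisfies $\tilde Hf=0$, and then $e^{-Cp}\le\varepsilon4^p$. This is false for $p\le c\ln(1/\varepsilon)$. Taking the largest such even $p$ completes the proof of the following.

**Result 4.** *For every sufficiently small $\varepsilon$, there is a Fermi gas with $O(\ln(1/\varepsilon))$ levels, in the order above, for which every factorization of accuracy $\varepsilon$ has*

$$D\ge c\,\varepsilon^{-(1-q)}\quad(q<1),\qquad D\ge c\ln^2(1/\varepsilon)\quad(q>1).\tag{23}$$

*The same holds for a Bose gas with two levels if $q<3/2$ and $q\ne1$.*

For these gases, Eq. (23) matches Eq. (20) up to a power of $\ln(1/\varepsilon)$, and Eq. (11) up to a constant. Decay rates of this kind are familiar for the singular values of integral kernels [16]. The argument above gives them in the trace norm of the many-body state.

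### B. Cost of an Arbitrary Formula

Result 4 leaves open whether a formula of another kind could give the exact $\bar n_l$ cheaply for $q<1$. We show that any such formula would solve a hard counting problem. A related argument is used for volumes of polytopes in [17].

Given positive integers $a_1,\dots,a_k\le T$, let $\mathcal S$ be the number of subsets with sum $T$. The textbook reduction [18] maps a 3-SAT formula with $v_1$ variables and $v_2$ clauses to such an instance. It has $k+\ln T=O(v_1+v_2)$, and $\mathcal S$ equals the number of satisfying assignments. Computing $\mathcal S$ is thus #P-hard [19].

**1. Encoding in a gas.** We use a standard device from the unbounded subset-sum problem. Put $g_1=kT+1$ and $g_2=k2^k$. Take $2k$ levels and a target energy,

$$E_{i,0}=g_1(g_2+2^{i-1}),\qquad E_{i,1}=E_{i,0}+a_i,\qquad E_*=g_1(kg_2+2^k-1)+T .$$

Every level lies in $[g_1g_2,(1+1/k)g_1g_2)$, and $E_*$ lies in $[kg_1g_2,(k+1)g_1g_2)$. A state of energy $E_*$ therefore has exactly $k$ particles.

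Reduction modulo $g_1$ shows that their $a_i$ sum to $T$. Their $k$ powers of two then sum to $2^k-1$. Since the binary expansion is the unique shortest sum of powers of two, each $i$ occurs exactly once. Hence, in either statistics, exactly $\mathcal S$ states have energy $E_*$.

**2. Reading off a state sum.** Define

$$F(\xi)=\sum_n\big(\xi-E(n)\big)_+^s,\qquad A=2E_*+4,$$

where $E(n)$ is the total energy. States below $A$ have at most $2k+2$ particles, so there are at most $\mathcal N_*=2^{4k+2}$ of them. Thus $F(1)=1$ and $F(A)\le\mathcal N_*A^s$.

Give the levels the reduced energies $y=E/A$, and add a probe level with $y_0=1-\xi/A$, where $1\le\xi\le E_*+1$. Since $y_0>1/2$, the probe holds at most one particle, and

$$\bar n_0=\frac{F(\xi)}{F(A)+F(\xi)}\le\frac12 .\tag{24}$$

Knowing $\bar n_0$ within $\varepsilon$ gives $F(\xi)/F(A)$ within $O(\varepsilon)$, and the choice $\xi=1$ gives $1/F(A)$. So $F(\xi)$ is known within $O(\varepsilon\mathcal N_*^2A^{2s})$, provided this quantity is small.

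**3. Isolating the cutoff.** For $0<h\le1/(2r)$,

$$h^{-s}\sum_{i=0}^r(-1)^i\binom riF(E_*+h-ih)=\mathcal S+O(\mathcal N_*h).\tag{25}$$

Indeed, states above $E_*$ contribute nothing, and each state at $E_*$ contributes $1$. Each state below $E_*$ contributes $h^{-s}$ times an $r$-th difference of $\xi^s$ on $\xi\ge1/2$. This is $O(h^{r-s})=O(h)$.

Take rational $h\approx c/\mathcal N_*$ and $\varepsilon\approx c\,h^s\mathcal N_*^{-2}A^{-2s}$, with $c$ small. Then $r+2$ occupation numbers determine the integer $\mathcal S$, and

$$\log_2(1/\varepsilon)\le C_0\,\frac{v_1+v_2}{1-q}+O(1),\tag{26}$$

with an absolute constant $C_0$.

The exponential time hypothesis (ETH), in the form given in [20], asserts that for some $\lambda>0$ no deterministic algorithm decides 3-SAT in time $O(2^{\lambda(v_1+v_2)})$. Eq. (26) now gives the following.

**Result 5.** *Fix a rational $0<q<1$ and either statistics. Computing $\bar n_l$ to a requested number of digits is #P-hard. Under ETH there is $c_0>0$, independent of $q$, such that no deterministic algorithm achieves error $\varepsilon$ in time $\mathrm{poly}(L)\,\varepsilon^{-c_0(1-q)}$.*

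### C. Discussions

1. Results 2 and 4 give $1-q$ an operational meaning. It is the exponent with which the number of components of a factorization must grow as the error is reduced.

2. The formulas in Eq. (2) involve the other levels only through $\alpha'$ and $\beta'$, and they are not exact. For example, a fermion level with $x_l=0$ has $\bar n_l=1/2$ by symmetry, while the third formula gives $2^{-q}$. For $q<1$, no exact replacement can be evaluated digit by digit in polynomial time unless $\mathrm P=\mathrm P^{\#\mathrm P}$. This includes the contour integrals of [6,7].

3. The lower bounds concern the worst case, and particular spectra may be easier. The fermionic part of Result 4 refers to the stated order of the levels. It thus applies to any product that can join two arbitrary parts of a gas.

4. Result 4 is unconditional. For general algorithms, Result 5 fixes the exponent only up to a constant factor and assumes ETH. We do not claim that the dependence on $M$ or $m$ is optimal.

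## V. Application to the generalized Planck law

Consider photons with $\alpha'=0$ in a periodic cube of volume $V=\ell^3$, with the speed of light set to one. The frequencies are $|\mathbf k|/\ell$ for $\mathbf k\in\mathbb Z^3\setminus\{0\}$, each with two polarizations.

For $q>1$ the condition $M<1/(q-1)$ fails and the ensemble does not exist, as is known for the relativistic gas [21].

For $q<1$ only frequencies below $\nu_c=1/[(1-q)\beta'h]$ can be occupied, where $h$ is now Planck's constant. Thus the gas is effectively finite, with $y_l=\nu_l/\nu_c$.

The number of lattice vectors with $0<|\mathbf k|<\varrho$ vanishes for $\varrho\le1$ and is otherwise at most $(2\varrho+1)^3-1\le26\varrho^3$. Hence at most $52V\nu^3$ levels lie below $\nu$. Counting the digits in Eq. (13) gives

$$m\le\sum_{i\ge0}52V(2^{-i}\nu_c)^3<60V\nu_c^3 .\tag{27}$$

The energy density in a frequency window $I$ is

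$$\mathcal U_q(I)=\frac1V\sum_{\nu_l\in I}h\nu_l\,\bar n_l .\tag{28}$$

All its terms are non-negative. Section III C therefore gives $\mathcal U_q(I)$ with relative error $\varepsilon$ for every window, including the total that enters the Stefan-Boltzmann law. The number of real arithmetic operations is $\varepsilon^{-(1-q)}$ times a polynomial in $V\nu_c^3$ and $\ln(1/\varepsilon)$. No expansion in $q-1$ and no continuum approximation is involved.

## VI. Summary

We have replaced the $q$-product of single-level partition functions by a matrix product with a proved error. It gives the q-BED and q-FDD of any finite ideal gas to any prescribed accuracy.

The size of the product grows as $\varepsilon^{-(1-q)}$, up to logarithms, for $q<1$, and as $\ln^2(1/\varepsilon)$ for $q>1$. Both rates are optimal. The exact occupation numbers are computable in polynomial time for $q>1$ and are #P-hard for $q<1$. As an application, the generalized Planck law of a finite cavity is obtained with a guaranteed relative error for every $0<q<1$.
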